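# Optimal unsupervised learning without knowing the distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $P=\alpha N$ points that are normally distributed in every direction of an $N$-dimensional space except one, along which they follow an unknown law $P^*$. The optimal potentials proposed for finding this direction are built from $P^*$ and from the overlap they are meant to reach. We give one explicit cost function that uses neither. We prove that its global minimum attains the Bayesian overlap for every $P^*$ of finite relative entropy, at every $\alpha$ except the first order transition points. Its only parameter is a regularization, sent to zero after $N\to\infty$. The same function estimates its own overlap and yields a test for structure with the optimal error exponent. For two Gaussian clusters, we also prove that the optimal potentials perform as predicted on the Bayesian branch, and never on a metastable branch above it.

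## I. Introduction

A common way to look for structure in unlabelled data is to search for a direction along which the points look as non-Gaussian as possible. Projection pursuit measures this by an index, classically the relative entropy of the projections to a normal law, or negentropy [2]. Recovery guarantees are known for entropy and Wasserstein indices when one direction, or a few, carry all the structure [3]. However, when the number of examples is comparable to the dimension, even pure noise has strongly non-Gaussian projections [4,5]. To our knowledge, no index has been shown to be optimal for general distributions in this regime.

Statistical mechanics treats this regime by assuming that the law $P^*$ along the hidden direction is known. The replica method then predicts the Bayesian overlap and a potential whose minimization should reach it [6]. Buhot and Gordon [1] found that for two narrow clusters the predicted learning curve has several branches. They argued that optimal potentials reach a metastable branch above the Bayesian one, and left open whether the replica symmetric solution describes the true minimum. Each of their potentials depends on $P^*$ and on the selected branch.

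Later work kept the model known. Rigorous bounds on the onset of learning appear in [7], and the Bayesian free energy of supervised models was established in [8]. Optimal losses were derived for log-concave problems in [9]. Non-convex minimization was analyzed in [10], under replica symmetry conditions on the global optimum. For the related TAP free energy of linear regression, optimality of a local minimum was proved in [11], and that of the global minimum was conjectured. Parisi formulas are now available for fixed potentials [12], but we do not use them. Unknown distributions have been fitted along message passing iterations in matrix estimation [13]. This reaches the algorithmic fixed point, which can lie below the Bayesian one.

Here we remove the knowledge of $P^*$, the choice of a branch and the replica symmetry hypothesis together. The cost function is the negentropy of the projections, smoothed in Wasserstein distance at a scale that the data select. Its minimum performs as well as a Bayesian learner who is given $P^*$.

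Section II defines the cost function and states the theorem. Section III bounds it on pure noise. Section IV determines its ground state and the limits of any learner. Section V finds the overlap of its minimum, and Section VI returns to two clusters.

## II. General framework and cost function

The direction $\mathbf B$ is uniform on the unit sphere. Given $\mathbf B$, the examples $\boldsymbol\xi^\mu$ are independent. Their components $\lambda^\mu=\boldsymbol\xi^\mu\cdot\mathbf B$ have law $P^*$, and their orthogonal components are independent and standard normal. They form the rows of the $P\times N$ matrix $X=\lambda\mathbf B^T+G$.

Let $\mathbb P$ be the law of $X$, let $\mathbb Q$ be the law of a standard Gaussian matrix, and let $L=d\mathbb P/d\mathbb Q$. Write $\mathcal N$ for the standard normal law and $\mathrm{KL}(\eta)$ for relative entropy with respect to it. Our only assumption is
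$$0<\mathrm{KL}(P^*)<\infty .$$
It implies that $P^*$ has a density and a finite variance. "With high probability" (w.h.p.) refers to $N\to\infty$.

Put $t_q=\sqrt q\,\lambda+\sqrt{1-q}\,z$, with $z\sim\mathcal N$ independent of $\lambda$. Let $p_q$ be its density relative to $\mathcal N$, let $\psi_q=(\ln p_q)'$, and let $D(q)=E\ln p_q(t_q)$. Define
$$\Phi(q)=\alpha D(q)+S(q),\qquad S(q)=\tfrac12[q+\ln(1-q)],\qquad \Phi^*=\max_{0\le q<1}\Phi(q).\tag{1}$$
The de Bruijn and Bakry–Émery identities give $D'=E\psi_q^2/2q$ and $D''=E\psi_q'^2/2q^2$, with $\psi_q$ evaluated at $t_q$. Thus $D$ is convex and strictly increasing. At a local maximum $q>0$ of $\Phi$, with $b=q/(1-q)$,
$$\alpha E\psi_q^2=\frac{b^2}{1+b},\qquad \alpha E\psi_q'^2\le b^2.\tag{2}$$
With $q=R^2$, these are the learning curve and the stability condition of [1].

Call $\alpha$ *regular* if $\Phi$ has a unique maximizer $q^*$, and set $b^*=q^*/(1-q^*)$. Since $\Phi^*$ is convex in $\alpha$, with slopes $D(q^*)$, only countably many $\alpha$ are not regular. These are the first order transitions.

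For a unit vector $\mathbf J$, let $\nu_{\mathbf J}$ be the empirical law of the local fields $\gamma^\mu=\mathbf J\cdot\boldsymbol\xi^\mu$. With $W$ the quadratic Wasserstein distance, define
$$K_b(\nu)=\min_\eta\Big[\mathrm{KL}(\eta)+\frac b2W^2(\nu,\eta)\Big],\qquad H(\nu,b)=\alpha K_b(\nu)-\frac12\ln(1+b).\tag{3}$$
For large $b$, $K_b$ tends to the negentropy. For small $b$, it is proportional to the squared Wasserstein index. The cost function is
$$\mathcal C_\varepsilon(\mathbf J)=\min_{0\le b\le1/\varepsilon}\big[\varepsilon b-H(\nu_{\mathbf J},b)\big].\tag{4}$$
Let $(\hat{\mathbf J},\hat b)$ be any measurable choice of global minimizer. Let $T_\varepsilon$ be the maximum of $H(\nu_{\mathbf J},b)$ over $\mathbf J$ and $0\le b\le1/\varepsilon$.

**Theorem.**

(a) For all $\varepsilon,\tau>0$, $\mathbb Q(T_\varepsilon\ge\tau)\le e^{-N\tau+o(N)}$.

(b) Under $\mathbb P$, $N^{-1}\ln L\to\Phi^*$ in probability. Also $T_\varepsilon\to\Phi^*$ in probability for every sufficiently small $\varepsilon$.

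(c) Let $\alpha$ be regular. Every learner $\mathbf J(X)$, even one that knows $P^*$, satisfies $|\mathbf J\cdot\mathbf B|\le\sqrt{q^*}+o(1)$ w.h.p.

(d) Let $\alpha$ be regular. Then
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}E\left[\,\Big||\hat{\mathbf J}\cdot\mathbf B|-\sqrt{q^*}\Big|+\Big|\frac{\hat b}{1+\hat b}-q^*\Big|\,\right]=0 .$$

By (a) and (b), the test $T_\varepsilon\ge\tau$ has false alarm exponent at least $\tau$. For small $\varepsilon$, it detects any given $P^*$ with $\Phi^*>\tau$. No test with that exponent detects a $P^*$ with $\Phi^*<\tau$, because its power is at most $e^{N(\Phi^*+\delta)}e^{-N\tau+o(N)}+o(1)$ for every $\delta>0$.

We shall use three elementary facts.

*Convexity.* Identify laws with their quantile functions. Then $W$ is the $L^2(0,1)$ distance and $\mathrm{KL}$ is convex [14], so $K_b$ is a Moreau envelope. It is Lipschitz in $(\nu,b)$ on bounded sets. The minimizer $\eta$ is unique, and both $\eta$ and $\nu-\eta$ are 1-Lipschitz functions of $\nu$. Moreover $b(\nu-\eta)$ is a subgradient of $\mathrm{KL}$ at $\eta$, which gives
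$$K_{b'}(\nu)\ge K_b(\nu)+\tfrac12\Big(\frac1b-\frac1{b'}\Big)\big[bW(\nu,\eta)\big]^2.\tag{5}$$

*Duality.* If $\int e^w d\mathcal N\le1$, then $\int w\,d\eta\le \mathrm{KL}(\eta)$. Hence
$$K_b(\nu)\ge\int f\,d\nu,\qquad f(\gamma)=\inf_t\Big[w(t)+\frac b2(\gamma-t)^2\Big].\tag{6}$$
Call this function $f_q$ when $w=\ln p_q$ and $b=q/(1-q)$. In that case $w+bt^2/2$ is convex, so $f_q(t+\psi_q(t)/b)=\ln p_q(t)+\psi_q(t)^2/2b$. Let $\nu_q$ be the law of $t_q+\psi_q(t_q)/b$. At a point satisfying (2),
$$H(\nu_q,b)\ge\alpha\int f_q\,d\nu_q-\tfrac12\ln(1+b)=\Phi(q).\tag{7}$$

*Truncation.* Write $P^*=(1-\delta)P_1+\delta P_2$, where $P_1$ is $P^*$ conditioned on an event of probability $1-\delta$. Then $\delta\,\mathrm{KL}(P_2)\to0$ as $\delta\to0$. The difference $(1-\delta)D_1+\delta D_2-D$ is a mutual information with the component label, so it lies between zero and the binary entropy of $\delta$. Thus $D_1\to D$ uniformly.

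## III. Projections of structureless data

We prove (a) by combining the exponential form of Gordon's comparison [15] with a log-concavity argument.

Fix $b>0$ and a nondecreasing vector $c\in\mathbb R^P$ with $|c|=O(\sqrt N)$. Let $\nu_c$ be its empirical law and $\mathcal O$ the set of its permutations. Let $z\in\mathbb R$, $g\in\mathbb R^P$ and $g'\in\mathbb R^N$ be independent standard normals, independent of $X\sim\mathbb Q$. Put
$$\Delta=\min_{\mathbf J}\mathrm{dist}(X\mathbf J,\mathcal O),\qquad d=\mathrm{dist}(g,\mathcal O).$$

For unit vectors $v$ and $\mathbf J$, compare the processes $v\cdot X\mathbf J+z$ and $v\cdot g+\mathbf J\cdot g'$. Their covariances differ by $(1-v\cdot v')(1-\mathbf J\cdot\mathbf J')\ge0$, with equality when $\mathbf J=\mathbf J'$. Subtract $v\cdot o$ from both, minimize over $v$, and maximize over $\mathbf J$ and $o\in\mathcal O$. Gordon's theorem shows that $z-\Delta$ is stochastically smaller than $|g'|-d$.

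For $s>0$, use $s|g'|\le(1+1/b)s^2/2+b|g'|^2/[2(1+b)]$. Taking exponential moments gives
$$Ee^{-s\Delta}\le(1+b)^{N/2}\,e^{s^2/2b}\,Ee^{-sd}.\tag{8}$$

Now $d$ is the distance from $c$ to the sorted vector $g$, whose density is log-concave. By Prékopa's theorem, $F(r)=\Pr(d\le r)$ is log-concave. Let $r_0$ maximize $F(r)e^{-br^2/2}$ and choose $s=br_0$. Then $s$ is a supergradient of $\ln F$ at $r_0$, so
$$F(r)e^{-sr}\le m:=F(r_0)e^{-br_0^2}\quad\text{for all }r.$$
Integrating this tail bound gives $Ee^{-sd}\le m[1+\ln(1/m)]$.

Since $F(C\sqrt N)\ge1/2$ for some constant $C$, we have $s=O(\sqrt N)$ and $\ln(1/m)=O(N)$, uniformly for bounded $b$. Therefore
$$e^{s^2/2b}Ee^{-sd}\le O(N)\,F(r_0)e^{-br_0^2/2}\le O(N)\,Ee^{-bd^2/2}.$$

By the Gibbs variational principle, $-\ln Ee^{-bd^2/2}$ is the minimum, over laws of $g$, of the relative entropy plus $bEd^2/2$. Let $\eta$ be the average one-coordinate marginal of such a law. The relative entropy is at least $P\,\mathrm{KL}(\eta)$. By convexity of $W^2$ under mixtures, $Ed^2\ge PW^2(\nu_c,\eta)$. Hence $Ee^{-bd^2/2}\le e^{-PK_b(\nu_c)}$, and (8) with Markov's inequality gives
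$$\mathbb Q(\Delta\le\delta\sqrt P)\le O(N)\,e^{C\delta N-NH(\nu_c,b)}.\tag{9}$$

Choose $A$ so that $\|X\|_{\rm op}\le A\sqrt P$ except with probability $e^{-N\tau}$. The nondecreasing vectors of norm at most $A\sqrt P$ have a $\delta\sqrt P$-net of size $e^{o(N)}$. Indeed, the first and last $\kappa P$ coordinates require $e^{O(\kappa N)}$ net points. The others are monotone and bounded by $A/\sqrt\kappa$, so they have only polynomially many roundings. The constant $\kappa$ is arbitrary.

If $T_\varepsilon\ge\tau$, some net point has $\Delta\le\delta\sqrt P$ and $H(\nu_c,b)\ge\tau-C\delta$ for some $b\le1/\varepsilon$. Fix one such $b$ for each net point, sum (9), and let $\delta\to0$. This proves (a).

In particular, every limiting law of projections of noise obeys $\alpha K_b(\nu)\le\frac12\ln(1+b)$ for all $b$. This is a bound of the entropy–Wasserstein type introduced in [5]. As $b\to0$, it recovers the radius $W(\nu,\mathcal N)\le\alpha^{-1/2}$ found there.

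## IV. Ground state and Bayesian bounds

### A. Directions of low cost

We show that, for some maximizer $q^*$ of $\Phi$, w.h.p.
$$\max_{\mathbf J}H(\nu_{\mathbf J},b^*)\ge\Phi^*-o(1).\tag{10}$$
If $\Phi^*=0$, take $b^*=0$. Otherwise, suppose first that $\psi=\psi_q$ is Lipschitz at a maximizer $q>0$, and put $b=q/(1-q)$.

We use message passing [16] as an existence proof, as in [10]. The iteration may therefore use $\mathbf B$. Take $x^0\perp\mathbf B$, independent of $G$ given $\mathbf B$, with $|x^0|^2=1-q$. Iterate
$$t^k=\sqrt q\,\lambda+Gx^k-\frac{\psi(t^{k-1})}b,\qquad x^{k+1}=\frac1{bN}\Big[G^T\psi(t^k)-x^k\sum_\mu\psi'(t^k_\mu)\Big],$$
omitting $\psi(t^{-1})$.

State evolution for Lipschitz nonlinearities [16], together with (2), gives the following for each fixed $k\ge1$. First, $|x^k|^2\to1-q$. Second, the empirical law of $(t^{k-1},t^k)$ converges in Wasserstein distance to that of two copies $(t,t')$ of $t_q$. These share $\lambda$, and their noises have correlation $a_k$, where
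$$a_1=0,\qquad a_{k+1}=\Gamma(a_k),\qquad \Gamma(a)=E[\psi(t)\psi(t')]/E\psi^2 .$$

Expanding in Hermite polynomials of the noise shows that $\Gamma$ is a power series with nonnegative coefficients. Also $\Gamma(1)=1$, and $\Gamma'(1)=(1-q)E\psi'^2/E\psi^2\le1$ by (2).

The function $\Gamma$ is not the identity. Otherwise $\psi$ would be a nonzero affine function vanishing at $\sqrt q\lambda$ for almost every $\lambda$. Convexity therefore gives $\Gamma(a)>a$ on $[0,1)$, so $a_k\to1$.

The vector $\mathbf J^k=\sqrt q\,\mathbf B+x^k$ has norm tending to one, and $X\mathbf J^k=t^k+\psi(t^{k-1})/b$. The law of its fields thus approaches $\nu_q$ as $N\to\infty$ and then $k\to\infty$. Equation (7) gives (10).

For general $P^*$, condition it on $[-A,A]$, which makes $\psi$ Lipschitz. Couple the two data sets with the same $G$ by redrawing each $\lambda^\mu$ outside this interval. As $A\to\infty$, this moves all the laws $\nu_{\mathbf J}$ by a uniformly small Wasserstein distance. By truncation, the maxima of $\Phi$ converge, and the maximizers accumulate at maximizers. Continuity of $H$ gives (10).

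### B. Bayesian free energy

We need an upper bound that allows weak labels. Fix a bounded function $h$ and put $h_q=E[h(\lambda)\mid t_q]$. Under $\mathbb P^\theta$, each example also carries a label $y=\pm1$ with conditional mean $\theta h(\lambda)$. Under $\mathbb Q$, labels are independent fair coins. With $\varphi(x)=\frac12\sum_\pm(1\pm x)\ln(1\pm x)$, we claim that
$$\limsup_N\frac1N\mathrm{KL}(\mathbb P^\theta\|\mathbb Q)\le\max_q\big[\Phi(q)+\alpha E\varphi(\theta h_q)\big].\tag{11}$$
The bracket equals $S(q)+\alpha\tilde D(q)$, where $\tilde D(q)$ is the relative entropy of $(y,t_q)$ with respect to a fair coin and $\mathcal N$.

We use the following case of Theorem 1 of [8]. Take $n\propto N$ standard normal vectors and a signal with independent $\mathcal N(0,1/N)$ components. Pass each projection on the signal through an almost everywhere continuous channel with finitely many outputs. The conditional entropy of the outputs given the vectors, divided by $N$, tends to
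$$\min_q\big[(n/N)\,\mathrm{Ent}(\text{output}\mid t)-S(q)\big].$$
Here $t$ is standard normal and has correlation $\sqrt q$ with the projection.

Normalizing the signal, or replacing the channel by one close to it in $L^1(\mathcal N)$, changes only a small expected fraction of the outputs under the natural coupling. By Fano's inequality, the formula therefore also holds for a uniform unit signal and any measurable channel.

We pass to unsupervised data by rejection sampling; a related connection between the two settings appears in [17]. Let $p(y,\lambda)$ be the density of $(y,\lambda)$ relative to a fair coin and $\mathcal N$, and suppose first that it is bounded. Take $\alpha'>\alpha$, a large constant $m$, and $n=\alpha'mN$ normal vectors, each with a fair coin $y$. Accept each with probability $p(y,\boldsymbol\xi\cdot\mathbf B)/m$. The output is $y$ on acceptance and $0$ otherwise.

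Compare this experiment with one whose outputs are independent of the vectors, with probabilities $1/2m$, $1/2m$ and $1-1/m$. In the single-example formula, acceptance contributes $\tilde D(q)/m$ to the relative entropy. Rejection contributes $O(m^{-2})$, because the density of $t$ given rejection is $1+O(1/m)$ relative to $\mathcal N$. The relative entropy between the experiments is therefore
$$N\max_q\big[S(q)+\alpha'\tilde D(q)+O(1/m)\big]+o(N).$$
W.h.p. at least $P$ vectors are accepted. The first $P$ have law $\mathbb P^\theta$ in one experiment and $\mathbb Q$ in the other. Data processing gives (11) on letting $m\to\infty$ and $\alpha'\to\alpha$.

For unbounded $p$, truncate on $\{p\le A\}$ and reveal which component each example came from. This can only increase the relative entropy. By the chain rule and convexity, the second component adds at most $P\delta\,\mathrm{KL}(P_2)$. Letting $A\to\infty$ proves (11).

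We can now prove (b). Part (a) gives
$$\mathbb P\big(T_\varepsilon\ge\tau,\ L\le e^{N(\tau-\delta)}\big)\le e^{-N\delta+o(N)}.$$
With (10), this shows that $N^{-1}\ln L\ge\Phi^*-o(1)$ w.h.p. When $\Phi^*=0$, the same bound follows from $\mathbb P(L\le x)\le x$. That inequality also gives $E(\ln L)_-\le1$. Equation (11) at $\theta=0$ then forces $N^{-1}\ln L\to\Phi^*$ in $L^1$. Finally,
$$\mathbb P(T_\varepsilon\ge\Phi^*+2\delta)\le e^{N(\Phi^*+\delta)}\,\mathbb Q(T_\varepsilon\ge\Phi^*+2\delta)+o(1)\to0 .$$
This upper bound holds for every $\varepsilon$. Together with (10), it proves (b).

### C. What any learner can infer

To prove (c), fix $a>0$ with $q^*+a\le1$, and put $D_0=D(q^*+a/2)$. If $r^2\ge q^*+a$, the law of $r\lambda+\sqrt{1-r^2}z$ has relative entropy above $D_0$. By the variational formula for relative entropy and compactness in $r$, there are finitely many bounded continuous $w_j$, with $\int e^{w_j}d\mathcal N=1$, such that each of these laws gives some $w_j$ a mean above $D_0$.

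Draw $\delta N$ new examples. Multiply $L$ by the average over $j$ of $\exp\sum_{\rm new}w_j(\mathbf J\cdot\boldsymbol\xi)$. The product has mean one under $\mathbb Q$. By Markov's inequality, it is w.h.p. at most $N$ times the likelihood ratio of the enlarged sample.

If $(\mathbf J\cdot\mathbf B)^2\ge q^*+a$ with nonvanishing probability, (b) therefore implies $\Phi^*(\alpha)+\delta D_0\le\Phi^*(\alpha+\delta)$. For small $\delta$, this contradicts $d\Phi^*/d\alpha=D(q^*)<D_0$. This proves (c).

A similar bound limits what can be inferred about the components $\lambda^\mu$. On $\mathbb R^P$, use $\langle u,v\rangle=u\cdot v/P$ and its norm $\|\cdot\|$. Write $h$ also for the vector $(h(\lambda^\mu))_\mu$.

**Lemma.** Let $\alpha$ be regular and $q^*>0$. Suppose the data determine a list of at most $e^{\delta N}$ subspaces $\mathcal E\subset\mathbb R^P$, each of dimension at most $\delta N$. Put $Y=\max_{\mathcal E}\|\Pi_{\mathcal E}h\|$, where $\Pi_{\mathcal E}$ is the orthogonal projection. Then
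$$\limsup_N EY^2\le Eh_{q^*}^2+o_\delta(1),$$
where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in the choice of list.

*Proof.* For each $u$, the variable $e^{u\cdot y-|u|^2/2}$ has mean at most one under fair coins. Averaging it over a centered Gaussian $u\in\mathcal E$ of variance $s$ gives
$$(1+s)^{-\dim\mathcal E/2}\exp\frac{s|\Pi_{\mathcal E}y|^2}{2(1+s)}.$$
Average this over the list and multiply by $L$. The result has $\mathbb Q$-mean at most one, so its expected logarithm under $\mathbb P^\theta$ is at most $\mathrm{KL}(\mathbb P^\theta\|\mathbb Q)$. Jensen's inequality in $y$ gives
$$\frac{s\,\theta^2P}{2(1+s)}EY^2\le \mathrm{KL}(\mathbb P^\theta\|\mathbb Q)-E\ln L+\delta N\big[1+\tfrac12\ln(1+s)\big].$$
By (11) and uniqueness of $q^*$, the first two terms on the right total at most $N[\alpha\theta^2Eh_{q^*}^2/2+o(\theta^2)]+o(N)$. Let $N\to\infty$, $\delta\to0$, $\theta\to0$ and $s\to\infty$, in this order. ∎

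## V. Overlap of the optimal solution

Knowing the ground state energy does not yet locate the minimum. The following statement does.

**Proposition.** Let $\alpha$ be regular and $q^*>0$. For each $a>0$ there is $\zeta>0$ with the following property. If a learner $(\mathbf J,b)$ satisfies w.h.p.
$$H(\nu_{\mathbf J},b)\ge\Phi^*-\zeta,\qquad b\le b^*+\zeta,$$
then $R=\mathbf J\cdot\mathbf B$ satisfies
$$\limsup_N\mathbb P\big(|R|<\sqrt{q^*}-a\ \text{ or }\ b<b^*-a\big)\le a.$$

The idea is to weaken the signal slightly. By (b), the best value of $H$ then drops at a known rate. The value near $\mathbf J$ can drop that fast only if $|R|$ is large.

*Proof.* Write $\psi=\psi_{q^*}(t_{q^*})$, $\|\psi\|^2=E\psi^2$, $\gamma=X\mathbf J$ and $\nu=\nu_{\mathbf J}$. Let $\eta$ be the minimizer in (3), and put $U=bW(\nu,\eta)$. All statements hold w.h.p., and in particular $\|X\|_{\rm op}\le C\sqrt P$.

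We choose a function $h$ and then constants in the order $\delta$, $s$, $(M,\kappa)$, $\ell$, $\theta$, $\zeta$. The constants $C$ depend only on $\alpha$, $P^*$ and $h$.

**1. Size of the gradient.** Apply (5) with $1/b'=1/b-\sqrt\zeta$. Since $H(\nu,b')\le\Phi^*+\zeta$ by (b), we get
$$\alpha U^2\le\frac{b^2}{1+b}+C\sqrt\zeta\le\alpha\|\psi\|^2+C\sqrt\zeta.\tag{12}$$
The second inequality uses (2) and $b\le b^*+\zeta$.

**2. Choice of perturbation.** The functions $h_{q^*}$, for $h\in C_c^\infty(\mathbb R)$, are dense in $L^2$ of the law of $t_{q^*}$. Indeed, if $\chi$ is orthogonal to all of them, then $E_z\chi(\sqrt{q^*}\lambda+\sqrt{1-q^*}z)$ vanishes for $P^*$-almost every $\lambda$. Up to a Gaussian factor, this is a two-sided Laplace transform vanishing on a set of positive Lebesgue measure. Hence $\chi=0$.

Choose $h$ with $Eh_{q^*}^2=1$ and $E[\psi h_{q^*}]$ as close to $\|\psi\|$ as desired. Set
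$$X_\theta=X-\theta h\,\mathbf B^T.$$
This is a sample from the same model, with $\lambda$ replaced by $\lambda-\theta h(\lambda)$. For small $\theta$ the change of variable is a diffeomorphism, and the new relative entropy is uniformly bounded.

The new function $D_\theta(q)$ equals $E\ln p_q(t_q-\theta\sqrt q\,h(\lambda))$ plus the relative entropy between the new and old laws of $t_q$. By convexity, the latter is at most $\theta^2qEh^2/[2(1-q)]$. Also $|\psi_q'(t)|\le C(1+t^2)$, and $h$ has compact support. Taylor's formula gives
$$D_\theta(q)=D(q)-\theta\sqrt q\,E[\psi_qh_q]+O(\theta^2),$$
locally uniformly in $q\in(0,1)$. The bound $D_\theta(q)\le Cq$ controls the endpoints. Uniqueness of $q^*$ therefore implies
$$\Phi^*_\theta\le\Phi^*-\theta\alpha\sqrt{q^*}\,E[\psi h_{q^*}]+o(\theta).\tag{13}$$

**3. Readjusting the direction.** Let $\Pi$ project onto $\mathbf J^\perp$. For $x\perp\mathbf J$ with $|x|\le M$, the fields of $X_\theta$ along the normalized vector $\mathbf J+\theta x$ are $\gamma+d+O(\theta^2)$ in the norm $\|\cdot\|$, where
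$$d=\theta(Xx-Rh).$$
Put $\Lambda(d)=K_b(\nu_{\gamma+d})-b\|d\|^2/2$, where $\nu_{\gamma+d}$ is the empirical law of $\gamma+d$. Part (b) for $X_\theta$, together with (13), gives for all these $x$
$$\Lambda(d)-\Lambda(0)\le-\theta\sqrt{q^*}E[\psi h_{q^*}]+o(\theta)+C\zeta.$$

Let $\mu$ be a uniform index and $\omega$ any real random variable coupled to it. Then
$$\Lambda(d)=\min_\omega\Big[\mathrm{KL}(\text{law of }\omega)+\frac b2E(\gamma^\mu-\omega)^2+bE[(\gamma^\mu-\omega)d_\mu]\Big].$$
So $\Lambda$ is a minimum of affine functions, with slopes $u_\mu=b(\gamma^\mu-E[\omega\mid\mu])$, and is concave.

Choose $x$ to maximize $\Lambda(d)$ over the ball. By optimality, some supergradient $u$ at this $d$ satisfies $\langle u,Xx\rangle=M|\Pi X^Tu|/P$. Concavity gives $\Lambda(d)-\Lambda(0)\ge\langle u,d\rangle$. Hence
$$R\langle u,h\rangle\ge\sqrt{q^*}E[\psi h_{q^*}]+\frac MP|\Pi X^Tu|-o_\theta(1)-\frac{C\zeta}\theta.\tag{14}$$

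The vector $u$ may depend on $\lambda$, because $\Lambda$ has corners where fields coincide. Steps 4 and 5 show that it nevertheless lies close to a list allowed by the Lemma.

**4. Stability away from crowded fields.** Define
$$I=\{\mu:\nu([\gamma^\mu-\ell,\gamma^\mu+\ell])\ge\kappa\}.$$
Fix a minimizing slope $u^0$ at $d=0$, as a function of the data. We claim that, for small $\|d\|$, every supergradient satisfies
$$\|u\|\le U+2b\|d\|,\qquad \frac1P\sum_{\mu\notin I}|u_\mu-u^0_\mu|\le C\sqrt\kappa.\tag{15}$$
Both conditions are closed and convex in $u$. Supergradients lie in the convex hull of limits of gradients [18], so it suffices to check minimizing slopes.

The first bound follows from the 1-Lipschitz property of $\nu-\eta$. For the second, recall that optimal couplings on the line are monotone. The minimizers at $0$ and $d$ are thus $Q(v)$ and $Q'(v')$. Here $Q,Q'$ are quantile functions with $\|Q-Q'\|_{L^2}\le\|d\|$ and $\|Q\|_{L^2}\le C$. The uniform variables $v,v'$ are the randomized ranks of $\gamma^\mu$ and $\gamma^\mu+d_\mu$.

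If $\|d\|^2\le\kappa\ell^2/4$, at most a fraction $\kappa$ of the indices have $|d_\mu|>\ell/2$. Every other index outside $I$ has $|v-v'|\le2\kappa$.

For $2\kappa<v<1-2\kappa$, bound $|Q(v)-Q(v')|$ by $Q(v+2\kappa)-Q(v-2\kappa)$. Its integral telescopes to two end intervals and is at most $C\sqrt\kappa$. The excluded events have probability $O(\kappa)$ and contribute $C\sqrt\kappa$ by Cauchy–Schwarz. This proves (15).

There are also few crowded fields: for small $\ell$,
$$|I|\le(1+\delta)N.\tag{16}$$
To see this, note that a maximal separated family covers these fields by at most $1/\kappa$ intervals of radius $2\ell$. Put $k=\ln(1/\ell)$, enlarge each radius by $\ell\sqrt{2k}$, and call the union $\mathcal A$. Use (6) with $b=\ell^{-2}$ and $w=k\mathbf 1_{\mathcal A}-\ln(1+e^k\mathcal N(\mathcal A))$. This gives
$$H(\nu,\ell^{-2})\ge k|I|/N-\alpha\ln(1+C\sqrt k/\kappa)-\tfrac12\ln(1+e^{2k}).$$
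The left side is at most $\Phi^*+1$ by (b). Taking $k$ large proves (16).

**5. A short list of subspaces.** Let $I'$ be the set of $\mu\notin I$ with $|u_\mu-u^0_\mu|>\kappa^{1/4}$. By (15), $|I'|\le C\kappa^{1/4}P$. For small $\kappa$, we have $|I'|\le\delta N$, and there are at most $e^{\delta N}$ sets of the allowed size. The vector $u$ is within $\kappa^{1/4}$ of
$$\mathcal V=\mathbb R^{I\cup I'}+\mathbb Ru^0.$$
Let $\mathcal E\subset\mathcal V$ be spanned by the singular directions of $\Pi X^T/\sqrt P$, restricted to $\mathcal V$, whose singular values are at most $s$.

For small $s=s(\delta)$, all these spaces have dimension at most $4\delta N$. Indeed, fix $\min(P,\lfloor(1+2\delta)N\rfloor)$ rows of $G$. By the Marchenko–Pastur law, their Gram matrix divided by $P$ has on average at most $2.5\,\delta N$ eigenvalues below $4s^2$. A Lipschitz cutoff summed over the singular values is an $O(1)$-Lipschitz function of $G$. Gaussian concentration thus bounds the number of eigenvalues below $s^2$ by $3\delta N$, except with probability $e^{-cN^2}$.

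A union bound covers all choices of rows, and interlacing covers their subsets. Passing from $G$ to $X$, inserting $\Pi$ and adding $u^0$ each increase the count by at most one.

Equations (12), (14) and (15) give $|\Pi X^Tu|/P\le C/M$. The distance from $u$ to $\mathcal E$ is therefore at most $\kappa^{1/4}+C(M^{-1}+\kappa^{1/4})/s$. This is less than $\delta$ for large $M$ and small $\kappa$. As $I'$ ranges over all allowed sets, the spaces $\mathcal E$ form a list determined by the data.

**6. Conclusion.** With $Y$ as in the Lemma, $|\langle u,h\rangle|\le\|u\|Y+C\delta$. Given $\epsilon_0>0$, choose $h$ and the constants so that (14), (15) and the Lemma give
$$\frac{|R|}{\sqrt{q^*}}\cdot\frac U{\|\psi\|}\cdot Y\ge1-\epsilon_0\quad\text{w.h.p.},\qquad \limsup_N EY^2\le1+\epsilon_0.$$
By (c) and (12), each of the first two factors is at most $1+\epsilon_0$. Thus $Y\ge1-3\epsilon_0$ w.h.p.

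If either factor were bounded below one with a fixed probability, $Y$ would be bounded above one on that event. For small $\epsilon_0$, this contradicts the bound on $EY^2$. Both factors are therefore close to one with probability close to one. The first inequality of (12) then forces $b$ close to $b^*$. ∎

Part (d) follows. Compare the minimizer of (4) with the direction in (10), and use the upper bound in (b). W.h.p.,
$$\hat b\le b^*+o(1),\qquad H(\nu_{\hat{\mathbf J}},\hat b)\ge\Phi^*-\varepsilon b^*-o(1).$$
If $q^*>0$, apply the Proposition with $\varepsilon b^*<\zeta$, together with (c). If $q^*=0$, then $\hat b\to0$, and (c) gives the overlap. The Theorem is proved.

## VI. A case study: two-cluster distributions

Let $P^*$ be the equal mixture of two Gaussians with means $\pm\rho$ and width $\sigma>0$. The optimal potential of [1] for the target overlap $\sqrt q$ is, up to a constant,
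$$V_q=-f_q/b,\qquad V_q'(\gamma)=-\psi_q(t)/b\quad\text{at}\quad\gamma=t+\psi_q(t)/b,$$
where $b=q/(1-q)$. The formula for $V'_{\rm opt}$ printed in [1] has the opposite sign; the sign above is the one required by its saddle point equations.

**Corollary.** Let $\alpha$ be regular.

1. If $q^*>0$, the global minimizer of $\sum_\mu V_{q^*}(\gamma^\mu)$ satisfies $|R|\to\sqrt{q^*}$ in probability. Its energy per dimension tends to the replica symmetric value $-[\Phi^*+\frac12\ln(1+b^*)]/b^*$.
2. If $q>q^*$, the global minimizer for $V_q$ does not reach $\sqrt q$, even when $q$ satisfies both conditions (2).

*Proof.* The derivative of $t+\psi_q(t)/b$ is $\mathrm{Var}(\lambda\mid t_q=t)/(1-q)$. For this mixture it lies between two positive constants, so $\psi_q$ and $f_q'$ are Lipschitz.

The directions constructed in Section IV A therefore give, by (7),
$$\max_{\mathbf J}\ \frac1N\sum_\mu f_{q^*}(\gamma^\mu)-\tfrac12\ln(1+b^*)\ge\Phi^*-o(1).$$
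By (6), the maximizer has $H(\nu_{\mathbf J},b^*)\ge\Phi^*-o(1)$. The Proposition and (c) give its overlap, and (b) gives the matching bound on its energy. The second statement follows from (c). ∎

The replica symmetric solution on the upper branch thus describes the true minimum exactly when that branch is the Bayesian one, apart from the transition point itself. This answers the question left open in [1] for that branch. It also shows that the improvement over Bayesian learning claimed there does not occur, as the optimality of Bayes' rule would lead one to expect.

As an illustration, [1] reports for $\rho=1.1$ and $\sigma=0.5$ an upper branch starting at $\alpha_1=3.79$, a Bayesian transition at $\alpha_G=4.07$, and a variance-learning threshold $\alpha_c=4.73$. Taking these numerical values from [1], every learner has vanishing overlap between $\alpha_1$ and $\alpha_G$. Just above $\alpha_G$, the minimum of (4) has overlap close to $0.9$, without being told that the data contain clusters.

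## VII. Conclusion

In the proportional regime, optimal learning of a symmetry-breaking direction requires no knowledge of the distribution along it. The cost function (4) attains the Bayesian overlap, selects the correct branch and estimates its own performance. The maximum of $H$ equals, to leading order, the normalized log-likelihood ratio of the unknown true model.

The result has three limits. We take $\varepsilon\to0$ after $N\to\infty$ and give no rate of convergence. We do not determine the overlap exactly at a first order transition. Finally, the theorem concerns the global minimum, and we give no efficient algorithm for finding it.
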